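\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\indeg}{indeg}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Brill--Noether existence via orientations]{Brill--Noether existence for graphs of low genus via orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker conjectured that a finite graph of genus $g$ carries a divisor of rank $r$ and degree at most $d$ whenever $\rho(g,r,d)\geq 0$. Atanasov and Ranganathan proved this for $g\leq 5$ by working through the trivalent graphs of genus $4$ and $5$, their edge lengths, and their contractions. We give a short proof that needs no such enumeration and relies only on the Riemann--Roch theorem for graphs. The divisor comes from an orientation built around two cycles that are as far apart as possible. The same argument shows that every graph of genus $g\geq 4$ has gonality at most $g-1$.
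\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
The divisor theory of Baker and Norine~\cite{BN} gives finite graphs a Riemann--Roch theorem, and it is natural to ask which other theorems about algebraic curves carry over. Baker~\cite[Conjecture~3.9(1)]{Baker} predicted that the existence theorem for special divisors does. Write $\rho(g,r,d)=g-(r+1)(g-d+r)$.

\begin{conj}[Brill--Noether existence]\label{conj:BN}
Let $g,r,d\geq 0$ be integers with $\rho(g,r,d)\geq 0$. On any graph of genus $g$ there is a divisor of rank $r$ and degree at most $d$.
\end{conj}

The purpose of this note is to give a short proof of the following result.

\begin{maintheorem}[Atanasov--Ranganathan~\cite{AR}]
Conjecture~\ref{conj:BN} is true for $g\leq 5$.
\end{maintheorem}

Riemann--Roch settles every case except $(g,r,d)=(4,1,3)$ and $(5,1,4)$. The proof in~\cite{AR} treats these two separately. It lists the seventeen trivalent graphs of genus $4$ and the sixteen bridgeless ones of genus $5$, constructs divisors on their subdivisions according to inequalities among the edge lengths, and then follows these divisors through edge contractions. Both cases have $d=g-1$, and we deduce them from a single statement.

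\begin{theorem}\label{thm:pencil}
Every graph of genus $g\geq 4$ has a divisor of degree $g-1$ and rank at least $1$.
\end{theorem}

Here is the idea. An orientation determines a divisor of degree $g-1$. This divisor has positive rank unless, after some directed cuts have been reversed, one can destroy all directed cycles by reversing a single path. We take two edge-disjoint cycles at the greatest possible distance and make both directed. A path that destroys all directed cycles must then run straight from one of the two to the other. When $g\geq 4$ the graph has two more independent cycles, and a connectedness argument in the plane lets us use them to obstruct both directions at once. The only graphs without two edge-disjoint cycles come from $K_{3,3}$, and on these the divisor can be written down.

\subsection{Context from algebraic geometry}
For curves, the existence theorem is due to Kempf~\cite{Kempf} and Kleiman--Laksov~\cite{KL}. By specialization it yields the conjectured divisor on some uniform subdivision of a given graph~\cite{Baker}, and Christ and Ma~\cite{CM} bound the order of that subdivision in terms of $g$, $r$ and $d$. This does not settle the question for the graph itself, since uniform subdivision can lower the gonality, that is, the least degree of a divisor of positive rank~\cite{DSW}. No result about curves or metric graphs is used below.

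\subsection{Related results}
Draisma and Vargas~\cite{DV,Vargas} proved the Brill--Noether bound on the gonality of metric graphs by combinatorial means. For finite graphs, Manjunath~\cite{Man} obtained asymptotic forms of Conjecture~\ref{conj:BN} in degree $g-1$ for several families of expanders. That paper also lists the known cases of the conjecture.

Several of our ingredients are known, and we reprove them in the form we need. Lemma~\ref{lem:path} is a form of the rank zero case of Backman's description of rank by path reversals~\cite{Backman}, which builds on work of Gioan~\cite{Gioan}. Cools and Draisma~\cite[Remark~18]{CD} suggested that Backman's approach might lead to rank one divisors on finite graphs. The reduction to rank $1$ and the divisor on $K_{3,3}$ are as in~\cite{AR}, and we check the latter with the strong separator argument of~\cite{DG}. Lemma~\ref{lem:cycles} is classical; see Erd\H{o}s and P\'osa~\cite{EP}. The new steps are Lemma~\ref{lem:ears} and Proposition~\ref{prop:rank}. The first of these uses two standard devices, shortest path potentials and the Borsuk--Ulam argument on a circle.

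\subsection{Outline of the paper}
Section~\ref{sec:divisors} relates ranks to orientations. Section~\ref{sec:reduction} deduces the Main Theorem from Theorem~\ref{thm:pencil}, which is proved in Section~\ref{sec:existence}.

\section{Divisor theory on finite graphs}\label{sec:divisors}

Graphs are finite and connected, and may have multiple edges. Loops are dealt with in Remark~\ref{rem:loops}; elsewhere $G$ is a graph without loops, of \textbf{genus} $g=|E(G)|-|V(G)|+1$. Paths and cycles do not repeat vertices. A single vertex is a path, and two parallel edges form a cycle.

A \textbf{divisor} is an integer combination $D=\sum_v D(v)\,(v)$ of vertices, thought of as a placement of chips, and its \textbf{degree} is $\sum_v D(v)$. \textbf{Firing} a vertex sends one chip from it along each incident edge, and firings generate the equivalence relation $\sim$. A divisor is \textbf{effective} if it has no negative coefficient, and a class $[D]$ is effective if one of its members is. The \textbf{rank} $\rk(D)$ is $-1$ if $[D]$ is not effective. Otherwise it is the largest $r$ such that $[D-E]$ is effective for all effective $E$ of degree $r$. Put $K=\sum_v(\val(v)-2)(v)$.

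\begin{theorem}[Riemann--Roch {\cite[Theorem~1.12]{BN}}]
Every divisor $D$ on $G$ satisfies
\[
\rk(D)-\rk(K-D)=\deg(D)-g+1 .
\]
\end{theorem}

\subsection{Orientations and path reversals}
An orientation $\cO$ of $G$ determines the divisor
\[
D_\cO=\sum_v\bigl(\indeg_\cO(v)-1\bigr)(v)
\]
of degree $g-1$. For a walk $W$, let $b_\cO(W)$ be the number of steps of $W$ that go against $\cO$. Thus $W$ is directed exactly when $b_\cO(W)=0$. We call an orientation $\cO'$ the \textbf{shift} of $\cO$ by a function $f\colon V(G)\to\mathbb Z$ if
\begin{equation}\label{eq:shift}
b_{\cO'}(W)=b_\cO(W)+f(y)-f(x)\qquad\text{for all $x,y$ and all walks $W$ from $x$ to $y$.}
\end{equation}
Equivalently, $f(v)-f(u)\in\{0,1\}$ for each edge $u\to v$ of $\cO$, and $\cO'$ is obtained by reversing the edges on which this difference is $1$.

By~\eqref{eq:shift}, being a shift is an equivalence relation, and a shift has the same directed cycles as the original orientation. Firing each vertex $v$ exactly $f(v)$ times turns $D_\cO$ into $D_{\cO'}$, so $D_\cO\sim D_{\cO'}$. Finally, for any vertex $w$ there is a shift of $\cO$ in which every vertex can be reached from $w$ by a directed path. Indeed, let $-f(v)$ be the minimum of $b_\cO$ over walks from $w$ to $v$. Then $f(v)-f(u)\in\{0,1\}$ on each edge $u\to v$, and the minimizing walks become directed in the shift by $f$.

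\begin{lemma}[Path lemma]\label{lem:path}
If $\rk(D_\cO)\leq 0$, then some shift of $\cO$ can be made acyclic by reversing one directed path.
\end{lemma}

\begin{proof}
First note that the divisor of any orientation with a directed cycle has effective class. To see this, shift so that all vertices are reachable from a vertex of the cycle. The cycle stays directed, so every indegree is now positive.

Let $D=D_\cO$, and choose $v$ with $\rk(D-(v))=-1$. Riemann--Roch gives $\rk(K-D+(v))=0$, so $\rk(K-D+(v)-(w))=-1$ for some $w$. By Riemann--Roch again, $\rk(D-(v)+(w))=-1$. Take a shift of $\cO$ containing a directed path from $w$ to $v$, and reverse that path. The resulting orientation has divisor equivalent to $D-(v)+(w)$, so it has no directed cycle.
\end{proof}

\section{Reduction to rank $1$}\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
Theorem~\ref{thm:pencil} implies the Main Theorem.
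\end{proposition}

\begin{proof}
Fix a vertex $v$. Subtracting $(v)$ lowers the rank by at most one, and doing so often enough brings the rank to $-1$. It is therefore enough to find a divisor of degree at most $d$ and rank \emph{at least} $r$. Put $s=g-d+r$, so that $(r+1)s\leq g\leq 5$.

If $r=0$, take the zero divisor. If $s\leq 0$, take $d\cdot(v)$, whose rank is at least $d-g\geq r$ by Riemann--Roch. If $s=1$, then $g-r-1\geq 0$, and $K-(g-r-1)(v)$ has degree $d$ and, by Riemann--Roch, rank at least $r$. In the remaining case $r+1$ and $s$ are both at least $2$, so both equal $2$. Then $r=1$, $d=g-1$ and $g\geq 4$, and Theorem~\ref{thm:pencil} applies.
\end{proof}

\begin{remark}[Loops]\label{rem:loops}
There are two conventions for rank on a graph $G$ with loops, and both theorems hold under either. If chip firing is read literally, loops have no effect on rank. Deleting $k$ loops replaces $\rho$ by $\rho+rk$, so the Main Theorem follows from the loopless case. So does Theorem~\ref{thm:pencil}, unless the loopless graph has genus $g'\leq 3$; then Riemann--Roch shows that its divisor $K+(5-2g')(v)$, of degree $3\leq g-1$, has positive rank.

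In the convention of~\cite{AC}, rank is computed on the graph obtained by placing a new vertex on each loop. The divisor $K$ is still supported on $V(G)$, so we need only move the divisor $D$ of Theorem~\ref{thm:pencil} off the new vertices. Let $m$ be the new vertex on a loop at $v$. Then $2(m)\sim 2(v)$, and firing preserves the parity of $D(m)$. If $D(m)$ is odd, then for $q\neq m$ every effective divisor equivalent to $D-(q)$ has a chip at $m$, so $[D-(m)-(q)]$ is effective. Also $[D-2(m)+(v)]=[D-(v)]$ is effective. Hence $D-(m)+(v)$ has positive rank too. We may thus assume that $D(m)$ is even, and move the chips from $m$ to $v$ in pairs.
\end{remark}

\section{Brill--Noether existence in rank $1$ and degree $g-1$}\label{sec:existence}

Throughout this section $g\geq 4$.

\subsection{Auxiliary results}
We first dispose of the graphs to which the main construction does not apply.

\begin{lemma}\label{lem:cycles}
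If $G$ does not contain two edge-disjoint cycles, then $G$ is a subdivision of $K_{3,3}$, possibly with trees attached.
\end{lemma}

\begin{proof}
Delete leaves until none remain, and then suppress the bivalent vertices. The resulting graph has genus $g$ and all valences at least $3$. If it has $n$ vertices, then $2(n+g-1)\geq 3n$, so $n\leq 2g-2$. Let $C$ be a shortest cycle in it, of length $k$, counting a loop as a cycle of length $1$. Deleting the edges of $C$ leaves a forest, so $k\geq g\geq 4$. In particular the graph is simple and has no triangles.

Since $C$ has no chord, each of its vertices has a neighbor outside $C$. If $k\geq 5$ these neighbors are distinct, for otherwise there would be a cycle of length at most $k/2+2<k$. This gives $n\geq 2k\geq 2g$, which is impossible. Hence $k=g=4$ and $n\leq 6$. The neighborhoods of two adjacent vertices are disjoint independent sets of size at least $3$, so the graph is $K_{3,3}$.
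\end{proof}

\begin{lemma}\label{lem:K33}
Let $G$ be a subdivision of $K_{3,3}$, possibly with trees attached, and let $v_1,v_2,v_3$ be one side of $K_{3,3}$. Then $(v_1)+(v_2)+(v_3)$ has rank at least $1$.
\end{lemma}

\begin{proof}
We must bring a chip to any other vertex $q$. Let $U$ be the component of $G-\{v_1,v_2,v_3\}$ containing $q$. Every cycle passes through at least two of the $v_i$. Hence $U$ is an induced tree, and each vertex outside $U$ has at least as many chips as it has edges to $U$. Fire all vertices outside $U$. The divisor stays effective, and every vertex of $U$ with a neighbor outside $U$ receives a chip. If $q$ is not among these vertices, delete them from $U$ and keep the component containing $q$. This smaller tree has the same property as $U$, so we can repeat until $q$ receives a chip.
\end{proof}

\subsection{Construction of the orientation}
Let $C_1$ and $C_2$ be edge-disjoint cycles at distance $L\geq 0$. Fix a shortest path $P=p_0p_1\cdots p_L$ from $C_1$ to $C_2$, and put $B=C_1\cup P\cup C_2$.

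A pair of orientations $(\cO^+,\cO^-)$ is \textbf{admissible} if $C_1$ and $C_2$ are directed cycles of $\cO^+$, and $\cO^-$ is the shift of $\cO^+$ by a function $h$ that equals $0$ on $C_1$ and $L$ on $C_2$. For such a pair, \eqref{eq:shift} shows that
\begin{equation}\label{eq:admissible}
b_{\cO^+}(P)=0,\qquad\text{and}\qquad b_{\cO^+}(W)\geq L\ \text{ for every walk $W$ from $C_2$ to $C_1$.}
\end{equation}

For the rest of this subsection, assume that $C_1$ and $C_2$ have at most one common vertex. Then $B$ has genus $2$, and its vertices are partitioned into the \textbf{blocks}
\[
C_1-p_0,\quad p_0,\quad p_1,\quad\dots,\quad p_L,\quad C_2-p_L,
\]
which we order from left to right. Each block is a path.

An \textbf{ear} is a cycle, or a path between two distinct vertices of $B$, which uses no edge of $B$ and comes with a direction of travel. It may pass through vertices of $B$. An ear is \textbf{level} if it is a cycle or has both ends in one block. It is \textbf{rising} if it is level or ends in a later block than it starts in, and \textbf{falling} if its reverse is rising. See Figure~\ref{fig:ears}.

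\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\draw (-0.7,0) circle (0.7);
\draw (5.2,0) circle (0.7);
\draw (0,0)--(4.5,0);
\foreach \x in {0,1.5,3,4.5} \fill (\x,0) circle (1.5pt);
\fill (-0.7,0.7) circle (1.5pt);
\fill (5.2,-0.7) circle (1.5pt);
\node at (-0.7,0) {\small $C_1$};
\node at (5.2,0) {\small $C_2$};
\node at (0.27,-0.25) {\small $p_0$};
\node at (4.2,0.25) {\small $p_L$};
\draw[dashed,->,shorten >=2pt] (-0.7,0.7) to[out=35,in=125] (3,0);
\draw[dashed,->,shorten >=2pt] (5.2,-0.7) to[out=215,in=305] (1.5,0);
\node at (2.6,1.15) {\small $Q^+$};
\node at (1.9,-1.15) {\small $Q^-$};
\end{tikzpicture}
\caption{The subgraph $B$, a rising ear $Q^+$, and a falling ear $Q^-$.}
\label{fig:ears}
\end{figure}

\begin{lemma}[Ear lemma]\label{lem:ears}
There are an admissible pair $(\cO^+,\cO^-)$, a rising ear $Q^+$ directed in $\cO^+$, and a falling ear $Q^-$ directed in $\cO^-$, with the following property.
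\begin{itemize}
\item[$(\ast)$] If $Q^+$ or $Q^-$ is a path from $x$ to $y$ with both ends in one block, then that block contains a directed path from $y$ to $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\varphi$ on $V(B)$ to be $0$ on $C_1$, $i$ at $p_i$, and $L$ on $C_2$. Put $\delta(Q)=|\varphi(y)-\varphi(x)|$ if the ear $Q$ is a path from $x$ to $y$, and $\delta(Q)=0$ if it is a cycle. Since $P$ is a shortest path from $C_1$ to $C_2$, every ear $Q$ has at least $\delta(Q)$ edges.

\smallskip
\emph{Step 1: the ears.} Since $g\geq 4$ and $B$ is connected of genus $2$, there are two edges $\varepsilon_1,\varepsilon_2$ outside $B$ such that $G-\varepsilon_1-\varepsilon_2$ is connected. Given $t=(t_1,t_2)\in\mathbb R^2$, assign a cost to each step along an edge outside $B$. A step along $\varepsilon_i$ costs $\frac12+t_i$ in one fixed direction and $\frac12-t_i$ in the other. All other steps cost $\frac12$. Thus the two directions of an edge always have total cost $1$. Write $c_t(W)$ for the cost of a walk, and let
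\[
\Pi=\bigl\{t\in\mathbb R^2 : c_t(Q)\geq \tfrac12\delta(Q)\text{ for every ear }Q\bigr\}.
\]
Call an ear \emph{tight} at $t$ if its inequality is an equality.

The set $\Pi$ is cut out by finitely many linear inequalities and contains $0$. Replacing $t$ by $-t$ has the same effect as reversing every ear, so $\Pi=-\Pi$. Each $\varepsilon_i$ lies on a cycle avoiding the other, and hence on an ear avoiding the other. This ear and its reverse bound $t_i$ on both sides. So $\Pi$ is a convex polygon, a segment, or a point, and in each case its boundary $\partial\Pi$ in $\mathbb R^2$ is nonempty and connected.

Some ear is tight at each point of $\partial \Pi$. Hence $\partial\Pi$ is the union of two closed sets, the one where some rising ear is tight and the one where some falling ear is tight. The map $t\mapsto -t$ exchanges them, so both are nonempty, and by connectedness they meet. Fix a common point $t$, a tight rising ear $Q^+$, and a tight falling ear $Q^-$. If one of the two is level, use it as both $Q^+$ and $Q^-$.

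\smallskip
\emph{Step 2: the function $h$.} In this step walks use no edge of $B$. A closed walk has nonnegative cost, since it decomposes into cycles, which are ears, and pairs of opposite steps. We may therefore define
\[
F^\pm(v)=\min\bigl\{\pm\tfrac12\varphi(x)+c_t(W) : x\in V(B),\ W\text{ a walk from $x$ to $v$}\bigr\},
\]
and the minimum is attained by a path. The inequalities defining $\Pi$ show that $F^\pm=\pm\frac12\varphi$ on $V(B)$. For a step $e$ from $u$ to $v$ we have
\begin{equation}\label{eq:potential}
F^\pm(v)-F^\pm(u)\leq c_t(e).
\end{equation}
When we sum the inequalities for $F^+$ along $Q^+$, both sides add up to $\frac12\delta(Q^+)$. So equality holds for $F^+$ at every step of $Q^+$. Likewise it holds for $F^-$ at every step of $Q^-$.

Put $\eta=F^+-F^-$, so that $\eta=\varphi$ on $V(B)$. For a step $e$ from $u$ to $v$, with reverse $\bar e$,
\begin{equation}\label{eq:lipschitz}
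\eta(v)-\eta(u)=\bigl(F^+(v)-F^+(u)\bigr)+\bigl(F^-(u)-F^-(v)\bigr)\leq c_t(e)+c_t(\bar e)=1 .
\end{equation}
Equality holds here if $e$ is a step of $Q^+$ and $\bar e$ is a step of $Q^-$. From~\eqref{eq:potential} and~\eqref{eq:lipschitz}, with their cases of equality, we obtain:
\begin{enumerate}
\item[(a)] $\eta$ changes by at most $1$ across every edge of $G$;
\item[(b)] $\eta$ is nondecreasing along $Q^+$ and nonincreasing along $Q^-$;
\item[(c)] $\eta$ changes by exactly $1$ across any edge that $Q^+$ and $Q^-$ traverse in opposite directions.
\end{enumerate}
All three properties pass to the integer-valued function $h=\lfloor\eta\rfloor$, which also equals $\varphi$ on $V(B)$.

\smallskip
\emph{Step 3: the orientations.} Direct each edge on which $h$ is not constant towards the larger value of $h$ in $\cO^+$, and towards the smaller value in $\cO^-$. The remaining edges receive the same direction in $\cO^+$ and $\cO^-$, as follows. Those on $Q^+$ or $Q^-$ are directed along the ear, and by~(c) there is no conflict. The cycles $C_1$ and $C_2$ are directed cyclically. Either direction is allowed, and if $Q^+=Q^-$ is a path with both ends in one block we choose the one that gives $(\ast)$. All other edges are directed arbitrarily. By~(a) the pair is admissible, and by~(b) each $Q^\pm$ is directed in $\cO^\pm$.
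\end{proof}

\subsection{The rank computation}
Now choose the edge-disjoint cycles $C_1,C_2$ so that their distance $L$ is \emph{as large as possible}. If they have at most one common vertex, take $\cO^\pm$ and $Q^\pm$ from Lemma~\ref{lem:ears}. Otherwise $L=0$, and we let $\cO^+=\cO^-$ be any orientation in which both cycles are directed. This pair is admissible with $h=0$.

\begin{proposition}\label{prop:rank}
With these choices, $\rk(D_{\cO^+})\geq 1$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:path}, some shift $\cO$ of $\cO^+$ becomes acyclic when a directed path $R$ is reversed. For this $\cO$, take $R$ as short as possible. Let its vertices be $x_0,\dots,x_k$, and let $e_i$ be its edge from $x_{i-1}$ to $x_i$. A topological ordering of the acyclic orientation gives a total order on $V(G)$ such that
\begin{equation}\label{eq:order}
\text{in $\cO$, the edges of $R$ point up and all other edges point down.}
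\end{equation}
In particular $x_0<x_1<\dots<x_k$. We will use two consequences.
\begin{enumerate}
\item[(i)] In any orientation, a directed cycle whose only upward edge is $e_i$ has all its vertices in the interval $[x_{i-1},x_i]$.
\item[(ii)] A directed path of $\cO$ from a vertex $\leq x_1$ to a vertex $\geq x_{k-1}$ contains $e_2,\dots,e_{k-1}$. This is because $e_i$ is the only edge of $\cO$ leaving the set $\{v: v\leq x_{i-1}\}$.
\end{enumerate}

The cycles $C_1$ and $C_2$ are directed in $\cO$, so each contains an edge of $R$, and $k\geq 2$. Since $\cO$ is also a shift of $\cO^-$, the situation is symmetric under exchanging $C_1$ with $C_2$, $+$ with $-$, and $h$ with $L-h$, while reversing $P$. We may thus assume that some edge of $C_1$ precedes some edge of $C_2$ on $R$.

\smallskip
\emph{Step 1: $\cO$ agrees with $\cO^+$ on $B$.} Let $\cO$ be the shift of $\cO^+$ by $f$. No edge of $C_i$ is reversed, so $f$ has a constant value $f_i$ on $C_i$. Applying~\eqref{eq:shift} to a segment of $R$ from $C_1$ to $C_2$ gives $f_2-f_1\leq 0$. Applying it to $P$ gives $b_\cO(P)=f_2-f_1$. Hence $P$ is directed in $\cO$, and $f$ is constant on $B$. It follows that $b_\cO$ and $b_{\cO^+}$ agree on walks with both ends in $B$, as well as on closed walks. So~\eqref{eq:admissible} holds for $\cO$, and the ear $Q^+$, if it has been defined, is directed in $\cO$.

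\smallskip
\emph{Step 2: $k-2\leq L$.} By the minimality of $R$, reversing only $e_2,\dots,e_k$ leaves a directed cycle $Z_1$. In that orientation $e_1$ is the only upward edge, so $Z_1$ contains $e_1$ and lies in $[x_0,x_1]$ by~(i). It therefore avoids $e_2,\dots,e_k$ and is directed in $\cO$. In the same way, $\cO$ has a directed cycle $Z_2$ that contains $e_k$ and lies in $[x_{k-1},x_k]$.

These two intervals share at most one vertex, so $Z_1$ and $Z_2$ are edge-disjoint. By the maximality of $L$, there is a path $S$ in $G$ from $Z_1$ to $Z_2$ with at most $L$ edges. Consider the walk that starts on $C_2$, follows $R$ to $x_k$, follows $Z_2$ to the end of $S$, returns along $S$, follows $Z_1$ to $x_0$, and follows $R$ to $C_1$. By Step~1, at least $L$ of its steps go against $\cO$, and only the steps along $S$ can do so. Hence $S$ is directed from $Z_1$ to $Z_2$. By~(ii) it contains $e_2,\dots,e_{k-1}$, so $k-2\leq L$.

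\smallskip
\emph{Step 3: $R$ lies in $B$.} Whenever $e_i$ lies on $C_1$ and $e_j$ lies on $C_2$, the part of $R$ between these edges joins the two cycles, so
\[
L\leq |i-j|-1\leq k-2\leq L .
\]
Thus $k=L+2$, the only edge of $R$ on $C_1$ is $e_1$, and the only one on $C_2$ is $e_k$. By~(i), $C_1$ lies in $[x_0,x_1]$ and $C_2$ lies in $[x_{k-1},x_k]$. In particular these cycles have at most one common vertex, so we are in the case where Lemma~\ref{lem:ears} was applied.

The path $P$ is directed and has $k-2$ edges, so $P=x_1\cdots x_{k-1}$ by~(ii). (If $L=0$, then $P$ is the common vertex $x_1$ of the two intervals.) Therefore $R\subseteq B$, and the blocks appear in our total order as
\[
C_1-p_0\;<\;p_0\;<\;\dots\;<\;p_L\;<\;C_2-p_L .
\]

\smallskip
\emph{Step 4: the contradiction.} The ear $Q^+$ is directed in $\cO$ and uses no edge of $B$, so by~\eqref{eq:order} all its edges point down. Hence it is not a cycle, and it runs from a vertex $x$ to a vertex $y<x$. Since $Q^+$ is rising, $x$ and $y$ must lie in the same block. By $(\ast)$, that block contains a directed path from $y$ to $x$. No block contains an edge of $R$, so this path points down as well, and $x<y$. This is a contradiction.
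\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil} and of the Main Theorem]
If $G$ contains two edge-disjoint cycles, then $D_{\cO^+}$ has degree $g-1$ and has positive rank by Proposition~\ref{prop:rank}. If it does not, then $g=4$ by Lemma~\ref{lem:cycles}, and Lemma~\ref{lem:K33} gives a divisor of degree $3$ and positive rank. This proves Theorem~\ref{thm:pencil}, and the Main Theorem follows by Proposition~\ref{prop:reduction}.
\end{proof}

\end{document}
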